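\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}

\title{Invasion rates do not determine coexistence\\ in randomly switched environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider competing species whose growth rates switch at random between two values. The standard criterion for coexistence in such models is expressed through invasion rates, and it leads to exponential convergence to equilibrium. We show that with four species the invasion rates no longer decide coexistence. In an explicit polynomial model, no invasion rate depends on the switching rate, yet the process is transient, null recurrent or positive recurrent according to the value of that rate. We identify an exponent $\kappa$ which separates the three regimes, and prove that in the last one the total variation distance to equilibrium is $t^{1-\kappa+o(1)}$. Each regime survives small perturbations of the model.
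\end{abstract}

\section{Introduction}

Let $(I_t)$ be an irreducible Markov chain on a finite set $E$ of environments, and let the abundances $X=(X_1,\dots,X_n)$ of $n$ species solve
\begin{equation}\label{eq:model}
\dot X_j=X_j\,f_j^{I_t}(X),\qquad j=1,\dots,n,
\end{equation}
in a positively invariant box $M\subset\R_+^n$. Then $Z=(X,I)$ is a piecewise deterministic Markov process \cite{Dav84}, with vector fields $F^i=(x_jf^i_j)_j$ and semigroup $(P_t)$. Write $M_+$ for the part of $M$ where all coordinates are positive, and $M_0=M\setminus M_+$. If $\mu$ is an ergodic probability measure of $Z$ on $M_0\times E$, the \emph{invasion rate} of species $j$ into $\mu$ is
\[
\lambda_j(\mu)=\int f_j^i(x)\,\mu(dx,di).
\]

One wants to know whether the species coexist, meaning that $Z$ has an invariant probability measure on $M_+\times E$, and how fast this equilibrium is reached. The available answer has two parts. The first is local and produces a Doeblin point from Lie brackets \cite{BH12,BLMZ15}. Bena\"im, Hurth and Strickler \cite{BHS18} reduced it to two conditions:
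\begin{itemize}
\item[\textbf{(i)}] some barycentric combination of the $F^i$ has a zero $e^\star$ which is accessible from $M_+$;
\item[\textbf{(ii)}] the Lie algebra generated by the $F^i$ has full rank at some point accessible from $e^\star$.
\end{itemize}
The second part keeps the process away from $M_0$ \cite{SBA11,HN18,Ben18}. Its usual form is:
\begin{itemize}
\item[\textbf{(H)}] there are weights $w_j>0$ with $\sum_jw_j\lambda_j(\mu)>0$ for every ergodic $\mu$ on $M_0\times E$.
\end{itemize}
Together, these three conditions give exponential convergence in total variation \cite[Theorem 3.2]{BHS18}.

In low dimension, and away from critical cases, invasion rates tell the whole story. This was proved by Bena\"im and Lobry \cite{BL16} for two competitors in a switched environment, and by Hening, Nguyen and Schreiber \cite{HNS22} for diffusion models of three species. As stressed in \cite{HNS22}, modern coexistence theory in ecology \cite{Che00} assumes that invasion rates determine the outcome in general. Their signs alone are not enough when invasions form a cycle \cite{ML75,HS22}. To our knowledge, it was not known whether their numerical values always suffice for an irreducible stochastic model.

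We prove that they do not, already for four species and two environments. Our model satisfies \textbf{(i)} and \textbf{(ii)}. Each proper face of the orthant carries at most one ergodic measure, and all invasion rates of absent species are nonzero and independent of the switching rate $\alpha$. The behaviour of the process is governed by an exponent $\kappa(\alpha)$, as follows (Theorem \ref{main}).
\begin{center}
\begin{tabular}{c|c|c}
$\kappa<0$ & $0<\kappa<1$ & $\kappa>1$\\ \hline
transience & null recurrence & coexistence, at speed $t^{1-\kappa+o(1)}$
\end{tabular}
\end{center}
All three cases occur as $\alpha$ varies (Section \ref{sec:app}), and each persists under perturbation. In particular, null recurrence and polynomial convergence hold on open sets of models.

The mechanism is a cycle of invasions in which one invasion has two possible outcomes. The probability of each outcome is decided while three species are abundant together, a situation that no boundary ergodic measure sees. This idea comes from random walks in orthants, where it is called scattering and was studied by Malyshev \cite{Mal93} and by Ignatyuk and Malyshev \cite{IM93}. An open null recurrent regime was found for polling systems in \cite{MMPP07}. We also borrow the method of fluid limits \cite{Dai95}, and $\kappa$ is a Cram\'er--Kesten exponent \cite{Kes73}.

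\section{Definitions and main results}

From now on $n=4$, $M=[0,3]^4$, $E=\{0,1\}$, and $I$ leaves each state at rate $\alpha>0$. A \emph{model} is a pair $f=(f^0,f^1)$ of smooth maps $M\to\R^4$ with $f^i_j<0$ on $\{x_j=3\}$. Our reference model is
\begin{equation}\label{eq:g}
\begin{aligned}
g_1^i&=r_1^i-x_1-2x_2x_3, &\qquad g_3^i&=1-x_3-cx_4,\\
g_2^i&=r_2^i-x_2-3x_1x_3, & g_4^i&=r_4^i-x_4-b_1x_1-b_2x_2,
\end{aligned}
\end{equation}
where $r^0=(\rho,\,4\rho,\,1,\,c^{-1}+6\rho)$ and $r^1=(2,2,2,2)-r^0$. Every intrinsic growth rate is thus positive and has mean $1$. We assume throughout that
\[
0<b_k<1<b_1+b_2,\qquad c(1-b_k)>1\qquad(k=1,2),
\]
and that $\rho>0$ is small enough in terms of $b_1,b_2,c$. The index $k$ always lies in $\{1,2\}$, and $k'=3-k$. Sets of species are written as words.

\begin{proposition}\label{prop:rates}
For every $\alpha>0$, the model $g$ has exactly ten ergodic measures on $M_0\times E$. They are indexed by the set $S$ of species present, and their vectors $\lambda(S)$ of invasion rates are:
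\[
\begin{array}{c|l@{\qquad}c|l}
\emptyset&(1,\,1,\,1,\,1)&12&(0,\,0,\,1,\,1-b_1-b_2)\\
1&(0,\,1,\,1,\,1-b_1)&13&(0,\,-2,\,0,\,1-b_1)\\
2&(1,\,0,\,1,\,1-b_2)&23&(-1,\,0,\,0,\,1-b_2)\\
3&(1,\,1,\,0,\,1)&14&(0,\,1,\,1-c(1-b_1),\,0)\\
4&(1,\,1,\,1-c,\,0)&24&(1,\,0,\,1-c(1-b_2),\,0)
\end{array}
\]
\end{proposition}

We call $\cS$ the family of these ten sets. The table shows two cycles of invasions,
\[
12\ \longrightarrow\ k3\ \longrightarrow\ k4\ \longrightarrow\ 12,
\]
which we call \emph{route} $1$ and \emph{route} $2$. We shall see that one turn along route $k$ multiplies the logarithmic distance to the interior by $m_k$, where
\begin{equation}\label{eq:mk}
m_1=2(b_1+b_2-1)\Big(c-\frac1{1-b_1}\Big),\qquad
m_2=(b_1+b_2-1)\Big(c-\frac1{1-b_2}\Big).
\end{equation}

The route is chosen when species $3$ invades the community $12$. With $x_4=0$, this invasion is described by $x_3=\zeta(t):=(1+e^{-t})^{-1}$ and
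\begin{equation}\label{eq:planar}
\dot x_1=x_1\big(r_1^{I_t}-x_1-2\zeta x_2\big),\qquad
\dot x_2=x_2\big(r_2^{I_t}-x_2-3\zeta x_1\big),
\end{equation}
where $(I_t)_{t\in\R}$ is stationary.

\begin{proposition}\label{prop:p}
The solution of \eqref{eq:planar} started from $(1,1)$ at time $-T$ converges, as $T\to\infty$, to a solution $x^*$ defined on $\R$. Almost surely, exactly one of $x_1^*(t),x_2^*(t)$ tends to $0$ as $t\to\infty$. The function $p(\alpha)=\P(x_2^*(t)\to0)$ is continuous, takes values in $(0,1)$, and satisfies
\[
\limsup_{\alpha\to0}p(\alpha)\le\tfrac12,\qquad\lim_{\alpha\to\infty}p(\alpha)=1.
\]
\end{proposition}

Assume from now on that $(m_1-1)(m_2-1)<0$. With $p=p(\alpha)$, let $\kappa=\kappa(\alpha)$ be the nonzero root of
\begin{equation}\label{eq:kappa}
p\,m_1^\kappa+(1-p)\,m_2^\kappa=1,
\end{equation}
or $\kappa=0$ if there is none. By convexity, $\kappa>0$ exactly when $p\log m_1+(1-p)\log m_2<0$, and $\kappa>1$ exactly when $pm_1+(1-p)m_2<1$.

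\subsection{Main result}

\begin{theorem}\label{main}
For the model $g$ and every initial state $z\in M_+\times E$, the following hold.
\begin{itemize}
\item[(a)] If $\kappa>1$, there is a unique invariant probability measure $\pi$ on $M_+\times E$. As $t,R\to\infty$,
\[
\|P_t(z,\cdot)-\pi\|_{TV}=t^{1-\kappa+o(1)},\qquad
\pi\big(\min_jx_j\le e^{-R}\big)=R^{1-\kappa+o(1)}.
\]
\item[(b)] If $0<\kappa<1$, some compact subset of $M_+$ is almost surely visited at arbitrarily large times. However, $M_+\times E$ carries no invariant probability measure, and the fraction of time spent in any compact subset of $M_+$ tends to $0$ almost surely.
\item[(c)] If $\kappa<0$, then $\min_jX_j(t)\to0$ almost surely.
\end{itemize}
For each $\delta>0$, the same conclusions hold for all models $f$ in a $C^3$-neighborhood of $g$, with $o(1)$ in (a) replaced by a term eventually bounded by $\delta$ in absolute value.
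\end{theorem}

The theorem rests on an estimate for one change of scale. For $x\in M_+$ put $y_j(x)=\log(3/x_j)\ge0$, and let $|\cdot|$ be the maximum norm. We fix $\Lambda\ge1$ which bounds $|f^i_j|$ for all $f$ near $g$, so that $t\mapsto y(X_t)$ is $\Lambda$-Lipschitz. Let
\[
\Gamma_S=\{y\in\R_+^4:\ y_j=0\text{ for }j\in S\},\qquad
\Gamma=\Gamma_{12}\cup\Gamma_{13}\cup\Gamma_{23}\cup\Gamma_{14}\cup\Gamma_{24}.
\]
For a small constant $\delta_0>0$, chosen in Section \ref{sec:end}, let
\[
\cC=\{x\in M_+:\ \dist(y(x),\Gamma)\le\delta_0|y(x)|\}.
\]

\begin{proposition}\label{prop:key}
Suppose $\kappa\neq0$. There is $C\geq2$ such that for every $K\ge C$ one can find $T,L_*,C'\geq1$ and a $C^0$-neighborhood of $g$ with the following property. Let $f$ lie in this neighborhood, and let $z=(x,i)$ satisfy $L:=|y(x)|\ge L_*$. Set
\[
\tau=TL\wedge\inf\{t:\ |y(X_t)|\in\{L/K,\,KL\}\},\qquad L'=|y(X_\tau)|.
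\]
\begin{enumerate}
\item If $\kappa>0$, then $\P_z(L'>L/K)\le CK^{-\kappa}$.
\item If $\kappa>0$ and $x\in\cC$, then $\P_z(L'=KL,\ X_\tau\in\cC)\ge K^{-\kappa}/C$.
\item If $\kappa<0$ and $x\in\cC$, then $\P_z(L'<KL)\le CK^{\kappa}$ and $\P_z(X_\tau\notin\cC)\le C'/L$.
\end{enumerate}
\end{proposition}

Propositions \ref{prop:rates}, \ref{prop:p} and \ref{prop:key} are proved in Section \ref{sec:proof}.

\subsection{Links with conditions (i) and (ii)}

We use the following result, which is \cite[Theorem 2.6]{BHS18}.

\begin{theorem}[Bena\"im -- Hurth -- Strickler]\label{thm:BHS}
Under \textbf{(i)} and \textbf{(ii)}, each $(e^\star,i)$ has a neighborhood $U$ for which there are $t^*>0$ and a nonzero measure $\nu$ with $P_{t^*}(z,\cdot)\ge\nu$ for all $z\in U$.
\end{theorem}

\begin{proposition}\label{prop:access}
Let $f$ be $C^3$-close to $g$.
\begin{itemize}
\item[(a)] Along every orbit of $F^0$ in $M_+$, $x_3\to0$ while $x_1,x_2,x_4$ stay bounded away from $0$.
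\item[(b)] Conditions \textbf{(i)} and \textbf{(ii)} hold. The chain $(Z_n)_{n\in\mathbb N}$ on $M_+\times E$ is irreducible and aperiodic, and compact sets are petite in the sense of \cite{MT93}.
\end{itemize}
\end{proposition}

\begin{proof}
A positive solution of $\dot x=x(h(t)-x)$ satisfies
\begin{equation}\label{eq:logistic}
\liminf h\le\liminf x\le\limsup x\le\max(\limsup h,0).
\end{equation}
Put $d=r^1-r^0$, $r^\theta=r^0+\theta d$ and $\ell(\theta)=1-c(r_4^\theta-b_1r_1^\theta-b_2r_2^\theta)$. Direct computation gives
\[
-6c\rho<\ell(0)<-c\rho,\qquad \ell'=c(b_1d_1+b_2d_2-d_4)>2.
\]
We argue for $g$ first. Along orbits of $F^\theta=(1-\theta)F^0+\theta F^1$, \eqref{eq:logistic} gives $\limsup x_k\le r_k^\theta$, and then $\liminf x_4\ge(1-\ell(\theta))/c$. For $\theta=0$ this forces $x_3\to0$, and (a) follows.

Now take $\theta=4c\rho$. Then $\ell=\ell(\theta)$, $r_1^\theta$ and $r_2^\theta$ are positive and of exact order $\rho$. Applying \eqref{eq:logistic} repeatedly, we get
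\begin{gather*}
\limsup x_3\le\ell,\qquad \liminf x_k\ge r_k^\theta-O(\rho\ell)>0,\\
\limsup x_4\le(1-\ell)/c+O(\rho\ell),\qquad \liminf x_3\ge\ell-O(\rho\ell)>0.
\end{gather*}
Let $o_j=\limsup x_j-\liminf x_j$. By \eqref{eq:logistic} again,
\[
o_1+o_2\le O(\rho)(o_1+o_2+o_3),\qquad o_4\le o_1+o_2,\qquad o_3\le c\,o_4 .
\]
For small $\rho$, all $o_j$ vanish. The same inequalities apply to the difference of two limit points. Hence all orbits of $F^\theta$ in $M_+$ converge to one equilibrium $e^\star\in M_+$. Orbits of $F^\theta$ can be approximated by switching, so \textbf{(i)} holds.

Replacing $g$ by $f$ changes the bounds on $\liminf x_j$ and $\limsup x_j$ by $O(\|f-g\|_{C^0})$. It adds $O(\|f-g\|_{C^1})\sum_j o_j$ to the inequalities between the $o_j$. So (a) and \textbf{(i)} persist, with an equilibrium close to $e^\star$.

In the coordinates $\log x_j$, the field $F^1-F^0$ of the model $g$ is the constant $d$, and $d_3=0$. Bracketing it $q\ge1$ times with $F^0$ gives
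\[
-\big(d_1^qx_1v_1+d_2^qx_2v_2+d_4^qx_4v_4\big),
\]
where $v_1=(1,3x_3,0,b_1)$, $v_2=(2x_3,1,0,b_2)$ and $v_4=(0,0,c,1)$. The numbers $d_1,d_2,d_4$ are distinct and nonzero. By Vandermonde's determinant, the brackets with $q\le3$ span $v_1,v_2,v_4$. Moreover $\det(d,v_1,v_2,v_4)$ is a polynomial in $x_3$, whose value at $0$ is $\pm\ell'\neq0$. The rank is therefore full except for finitely many values of $x_3$. Along the orbit of $F^1$ from $e^\star$, $x_3$ is not constant, since initially $\ddot x_3=-cx_3\dot x_4\ne0$. This proves \textbf{(ii)}, by an argument which is stable under $C^3$-small perturbations.

Let $U,t^*,\nu$ be given by Theorem \ref{thm:BHS}, with $U$ open. For every $z\in M_+\times E$ we have $P_t(z,U)>0$ for all large $t$. Thus $P_n(z,\cdot)\ge P_{n-t^*}(z,U)\,\nu$ gives irreducibility and aperiodicity. The function $\sum_{n>t^*}2^{-n}P_{n-t^*}(\cdot,U)$ is positive and lower semicontinuous, so compact sets are petite.
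\end{proof}

\subsection{Proof of Theorem \ref{main}}

We iterate the step of Proposition \ref{prop:key}, and write $L_0,L_1,\dots$ for the successive values of $|y(X)|$. When the proposition is used twice, we take the larger $L_*$ and the smaller neighborhood. Only finitely many uses are needed for a given $\delta$, and every choice of exponents is allowed when $f=g$.

\medskip\noindent\emph{Upper bounds.} Let $0<s<\kappa$, and choose $K$ with $\varrho=K^{-s}+CK^{s-\kappa}<1$. Item 1 gives $\E_z[(L')^s]\le\varrho L^s$. If $N$ is the first index with $L_N<L_*$, then
\[
\E_z[L_j^s;\ j\le N]\le\varrho^jL_0^s .
\]
Hence $N<\infty$ almost surely. The first $N$ steps last at most $T\sum_{j<N}L_j$. Let $D$ be the compact set $\{|y|\le L_*+\Lambda\}\times E$, and $\sigma=\min\{n\ge1:Z_n\in D\}$. Then $\sigma<\infty$ almost surely. If $s>1$, Minkowski's inequality also gives
\begin{equation}\label{eq:moment}
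\E_z[\sigma^s]\le\mathrm{const}\,(1+L_0)^s .
\end{equation}

An irreducible aperiodic chain whose return time to a petite set has a finite moment of order $s>1$ from every point, bounded on that set, has a unique invariant probability measure $\pi$, and $\|P_n(z,\cdot)-\pi\|_{TV}=o(n^{1-s})$ \cite[Theorem 2.1]{TT94}. By Proposition \ref{prop:access} this applies when $\kappa>1$. By uniqueness, $\pi$ is invariant in continuous time. The distance to $\pi$ is nonincreasing, so the bound extends to real $t$.

Whenever $\kappa>0$, any invariant probability measure $\pi$ on $M_+\times E$ obeys Kac's formula
\begin{equation}\label{eq:kac}
\pi(A)=\int_D\E_z\Big[\sum_{n<\sigma}\mathbf 1_A(Z_n)\Big]\pi(dz).
\end{equation}
An excursion from $D$ which reaches $\{|y|>R\}$ lasts a time at least of order $R$. For $1<s<\kappa$, \eqref{eq:moment} and \eqref{eq:kac} therefore give $\pi(|y|>R)=O(R^{1-s})$.

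\medskip\noindent\emph{Lower bounds.} Let $s'>\kappa>0$, and choose a new $K$ with $K^{-\kappa}/C\ge K^{-s'}$. Put
\[
B=\{x\in\cC:\ |y(x)|>K(L_*+\Lambda)\}\times E .
\]
By item 2, from any point of $B$ the process makes $j$ consecutive upward steps with probability at least $K^{-js'}$, and it avoids $D$ meanwhile. Once $|y|\ge2R$, it stays above $R$ for a time of order $R$. So for large $R$, uniformly in $z\in B$,
\[
\E_z\,\#\{n<\sigma:\ |y(X_n)|>R\}\ge\mathrm{const}\,R^{1-s'} .
\]
Suppose $\pi$ is an invariant probability measure on $M_+\times E$. By Proposition \ref{prop:access}(a), a long stay in environment $0$ leads from any state into $B$. Hence $\pi(B)>0$, and by \eqref{eq:kac} an excursion from $D$ visits $B$ with positive probability. The strong Markov property and \eqref{eq:kac} give
\begin{equation}\label{eq:tail}
\pi(|y|>R)\ge\mathrm{const}\,R^{1-s'} .
\end{equation}

If $\kappa>1$, this completes (a), because $\|P_t(z,\cdot)-\pi\|_{TV}\ge\pi(|y|>L_0+\Lambda t)$.

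If $\kappa<1$, we may take $s'<1$. Then \eqref{eq:tail} is impossible, so $\pi$ does not exist. Almost surely, every limit point of the empirical measures of $Z$ is invariant, as $Z$ is a Feller process on a compact space. The restriction of such a limit to $M_+\times E$ is invariant too, hence zero. This proves (b).

\medskip\noindent\emph{Transience.} Let $\kappa<0$, and choose $K$ with $CK^\kappa\le1/4$. By item 3, as long as the steps start in $\cC$ and above $L_*$, the sequence $\log_K(L_j/L_0)$ dominates a simple random walk which moves up with probability $3/4$. For some $j_0$, this walk stays above $j/4-j_0$ for all $j$ with probability at least $3/4$. The probability that a step ends outside $\cC$ while this bound holds is at most $\sum_jC'K^{j_0-j/4}/L_0$, which is less than $1/4$ for large $L_0$. Therefore $|y(X_t)|\to\infty$ with probability at least $1/2$ from every sufficiently distant point of $\cC$.

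By Proposition \ref{prop:access}(a) and lower semicontinuity, such points are reached with a probability that is bounded below on compact subsets of $M_+\times E$. L\'evy's zero--one law then shows that every such compact set is eventually left for good. This proves (c). \qed

\section{Applications}\label{sec:app}

Equation \eqref{eq:kappa} makes $\kappa$ a continuous monotone function of $p$, which maps $(0,1)$ onto $\R$. So Proposition \ref{prop:p} locates the regimes.

\subsection{Coexistence destroyed by slow switching}

\begin{corollary}\label{cor:A}
Let $(b_1,b_2,c)=(\frac78,\frac12,9)$. The model $g$ is transient for all small $\alpha$, null recurrent for a nonempty open set of $\alpha$, and positive recurrent for all large $\alpha$. For every $\gamma>0$ there is $\alpha$ such that $\|P_t(z,\cdot)-\pi\|_{TV}=t^{-\gamma+o(1)}$. The invasion rates are the same in all these cases.
\end{corollary}

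\begin{proof}
Here $m_1=3/4$ and $m_2=21/8$. Thus $\kappa<0$ for $p<\log(21/8)/\log(7/2)\approx0.77$, $\kappa>1$ for $p>13/15$, and $\kappa\to\infty$ as $p\to1$.
\end{proof}

\subsection{Coexistence created by slow switching}

\begin{corollary}
Let $(b_1,b_2,c)=(\frac12,\frac23,6)$. The four species coexist for all small $\alpha$, while $\min_jX_j(t)\to0$ almost surely for all large $\alpha$. Again, no invasion rate depends on $\alpha$.
\end{corollary}

\begin{proof}
Here $m_1=4/3$ and $m_2=1/2$. Thus $\kappa>1$ for $p<3/5$, and $\kappa<0$ for $p$ near $1$.
\end{proof}

Adding species which obey $\dot x=x(1-x)$ on their own shows that invasion rates fail to determine coexistence for every $n\ge4$.

\subsection{Stochastic persistence}

\begin{corollary}
For suitable switching rates, each of the following holds on a nonempty $C^3$-open set of four-species models satisfying \textbf{(i)} and \textbf{(ii)}.
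\begin{enumerate}
\item The species coexist, but \textbf{(H)} fails, convergence is not exponential, and $\int(\min_jx_j)^{-\theta}d\pi=\infty$ for every $\theta>0$.
\item The species do not coexist, and almost surely $X_t$ does not converge to $M_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Corollary \ref{cor:A} and the last assertion of Theorem \ref{main}. In the first case, \textbf{(H)} would give exponential convergence by \cite[Theorem 3.2]{BHS18}.
\end{proof}

So \textbf{(H)} is not necessary for coexistence, even generically. Nor is there a generic alternative between coexistence and convergence to the extinction set.

We have not treated the critical values $\kappa\in\{0,1\}$, nor white noise in place of switching. The model \eqref{eq:g} uses the three-species terms $x_kx_3$, and we leave open whether the same phenomenon occurs with Lotka--Volterra vector fields only.

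\section{Proofs of Propositions \ref{prop:rates}, \ref{prop:p} and \ref{prop:key}}\label{sec:proof}

\subsection{The choice of a route}

Put $\eta=\rho/100$, and define
\[
V_1=\log x_2-3\log x_1,\qquad V_2=\log x_1-2\log x_2 .
\]
On $M_+$, and on the face $123$, we have $x_{k'}\le27e^{V_k}$. Let
\[
W=\sup_{t\ge0}\int_0^t\big(r_2^{I_s}-3r_1^{I_s}+\rho+1\big)\,ds .
\]
The integrand has mean $\rho-1<0$, so $W$ is almost surely finite. Given $I_0$, the law of $\alpha W$ does not depend on $\alpha$.

\begin{lemma}\label{lem:trap}
There is $H>0$ with the following property. Let $\|f-g\|_{C^0}\le\eta/4$, and consider a trajectory with $x_1,x_2>0$ and $|x_3(0)-1|\le\eta$. As long as $x_4\le\eta/(4c)$:
\begin{itemize}
\item[(a)] if $V_2(0)\le-H$, then $V_2(t)\le-H-\rho t$;
\item[(b)] if $V_1(0)\le-H-W$, then $V_1(t)\le-H-t$;
\item[(c)] if $x_2(0)\ge\delta>0$ and $I=0$ on $[1,T_\delta]$, then $V_2(T_\delta)\le-H$.
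\end{itemize}
Here $T_\delta$ depends neither on the trajectory nor on $\alpha$.
\end{lemma}

\begin{proof}
While $x_4\le\eta/(4c)$, we have $f_3\ge\eta/2$ for $x_3\le1-\eta$ and $f_3\le-\eta/2$ for $x_3\ge1+\eta$. So $x_3$ stays in $[1-\eta,1+\eta]$. For the model $g$,
\begin{align*}
\dot V_1&=r_2^I-3r_1^I+3x_1(1-x_3)+(6x_3-1)x_2,\\
\dot V_2&=r_1^I-2r_2^I+2x_2(1-x_3)+(6x_3-1)x_1 .
\end{align*}
For $f$, the terms containing $1-x_3$ and the perturbation together contribute at most $10\eta$. Choose $H$ so large that the last term of $\dot V_k$ is at most $\rho/2$ when $V_k\le-H$. On that set,
\[
\dot V_1\le r_2^I-3r_1^I+\rho,\qquad \dot V_2\le r_1^I-2r_2^I+\rho\le-6\rho .
\]
This gives (a) and (b).

In environment $0$, we have $x_1\le1.1\rho$ after a bounded time. From then on,
\[
\dot V_2\le-7\rho+10\eta+1.1\rho\,(5+6\eta)\le-\rho .
\]
Since $V_2(0)\le\log3-2\log\delta$ and $\dot V_2$ is bounded, (c) follows.
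\end{proof}

\begin{lemma}\label{lem:dich}
For the model $g$ with $x_4=0$ and $x_1,x_2,x_3>0$, almost surely $V_k\to-\infty$ for exactly one $k$. In that case $x_{k'}\to0$ and $\liminf x_k>0$.
\end{lemma}

\begin{proof}
Eventually $|x_3-1|\le\eta$. After that time, $x_1$ and $x_2$ both grow at rate at least $\rho/2$ whenever both are at most $\rho/10$. So eventually $\max(x_1,x_2)\ge\rho/10$.

Choose $H'$ with $\P_i(W\le H')\ge1/2$ for $i=0,1$. Choose $\delta<\rho/10$ so that $x_2<\delta$ and $x_1\ge\rho/10$ imply $V_1\le-H-H'$. At any late time, either $x_2<\delta$ and Lemma \ref{lem:trap}(b) applies, or $x_2\ge\delta$ and parts (c) and (a) apply. In both cases, the conditional probability that some $V_k$ tends to $-\infty$ is bounded below by a positive constant. L\'evy's zero--one law shows that this event is almost sure. The remaining claims follow from $x_{k'}\le27e^{V_k}$ and the lower bound on $\max(x_1,x_2)$.
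\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rates}]
Let $\mu$ be ergodic on $M_0\times E$, let $S$ be the set of species present, and write $\bar x_j$ for the mean of $x_j$. For $j\in S$, the ergodic theorem and Poincar\'e recurrence, applied to $\log x_j$, give $\lambda_j(\mu)=0$. Lemma \ref{lem:dich} excludes $S=123$. Hence the three-species term vanishes in the equation of each $k\in S$, and $\bar x_k=1$.

If $4\in S$, then $\bar x_4=1-\sum_{k\in S}b_k$. This is nonnegative, so $S$ does not contain both $1$ and $2$. Then $c\bar x_4>1$, so $\lambda_3(\mu)<0$ and $3\notin S$. If instead $3\in S$, then $x_4=0$ and $x_3=1$ almost surely. Thus $S\in\cS$, and the table follows.

Conversely, let $S\in\cS$. Taken in increasing order, the species of $S$ solve equations $\dot x=x(h(t)-x)$. Each $h$ is determined by the environment and the preceding species, and has positive mean. Then $1/x$ solves a linear equation with a unique stationary solution. This gives existence and uniqueness of the ergodic measure.
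\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Let $Q=[\rho/2,3]^2$. While $\zeta$ is below some $\zeta_0(\rho)>0$, the square $Q$ is positively invariant for \eqref{eq:planar}. The functions $u_k=1/x_k$ satisfy $\dot u_k=1-r_k^Iu_k+\zeta\,\Phi_k(u)$, where $r_k^I\ge\rho$ and $\Phi_k$ is Lipschitz on the relevant square. Decreasing $\zeta_0$, we find that two solutions in $Q$ approach each other at rate $\rho/2$ while $\zeta\le\zeta_0$. Hence:
\begin{quote}
$(*)$ As $T\to\infty$, solutions started in $Q$ at time $-T$ converge to one solution $x^*$. The convergence is uniform in the initial point, in the environment, and on bounded time intervals.
\end{quote}
The same holds if $r^{I_t}$ is replaced by any function with values in the segment $[r^0,r^1]$. Lemma \ref{lem:dich} applies to $(x^*,\zeta,0)$ and gives the dichotomy. Put $p_1=p$ and $p_2=1-p$.

\emph{Continuity.} Given $\delta>0$, choose $H'$ with $\P_i(W>H')\le\delta$ for both $i$ and all rates near $\alpha$. Then choose $t_1$ with $\zeta(t_1)>1-\eta/2$ and
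\begin{equation}\label{eq:t1}
\P\big(V_k(x^*(t_1))<-H-H'-1\big)\ge p_k-\delta\qquad(k=1,2).
\end{equation}
By $(*)$, $x^*(t_1)$ is determined up to a small error by the environment on a bounded interval. The law of the latter is continuous in $\alpha$ for the total variation norm. Lemma \ref{lem:trap} now shows that $p_1$ and $p_2$ are lower semicontinuous. Their sum is $1$, so they are continuous.

\emph{Upper bound.} At the time $t_0$ when $\zeta=1-\eta$, $x_2^*$ is at least a deterministic constant $\delta>0$. Lemma \ref{lem:trap}(c) and (a) give $p_2\ge\frac12e^{-\alpha T_\delta}$. So $p<1$ and $\limsup_{\alpha\to0}p\le\frac12$.

\emph{Lower bound.} Consider \eqref{eq:planar} with $r_1=r_2=1$. The function $w=\log(x_1/x_2)$ satisfies
\[
\dot w=(3\zeta-1)x_1-(2\zeta-1)x_2 .
\]
This is positive when $w=0$, so $w\ge0$ along the corresponding solution $x^*$. For $\zeta\ge\frac12$ we then have $\dot w\ge\zeta x_1$. Also $x_1=\max(x_1,x_2)$ stays bounded below. Hence $V_1=-w-2\log x_1\to-\infty$.

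Fix any $H'$. By $(*)$ and continuous dependence, there are $T$ and $t_1\ge t_0$ such that $V_1(x^*(t_1))\le-H-H'$ whenever $\int_0^t(I_s-\frac12)\,ds$ is uniformly small on $[-T,t_1]$. This event has positive probability for each $\alpha$, and its probability tends to $1$ as $\alpha\to\infty$. Lemma \ref{lem:trap}(b) gives $p>0$ and $p(\alpha)\to1$.
\end{proof}

\subsection{Fluid paths}

For a path $Y$ in $\R_+^4$, let $S(t)=\{j:Y_j(t)=0\}$. We call $Y$ a \emph{fluid path} if it is $\Lambda$-Lipschitz and, for almost every $t$ before its first visit to $0$,
\[
\text{either}\quad S(t)\in\cS\ \text{ and }\ \dot Y(t)=-\lambda(S(t)),\qquad\text{or}\quad S(t)=123 .
\]
It is \emph{regular} if the second case occurs only on a null set of times. We write $e_1,\dots,e_4$ for the canonical basis. The second case means that $Y(t)$ is on the axis $(0,\infty)e_4$.

In the rest of the paper, $f_n\to g$ uniformly, $L_n\to\infty$, and $X^n$ is a trajectory of the model $f_n$ in an environment $I^n$. We put
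\[
Y^n(t)=L_n^{-1}\,y\big(X^n(L_nt)\big).
\]

\begin{lemma}\label{lem:fluid}
Take deterministic environments with $L_n^{-1}\int_0^{L_nt}(I^n_s-\frac12)\,ds\to0$, and suppose $Y^n\to Y$, both locally uniformly in $t$. Then $Y$ is a fluid path. On any interval where $S(t)=123$, the time average of $X_2^n(L_n\,\cdot)$ tends to $2/5$.
\end{lemma}

\begin{proof}
Along a subsequence, the bounded functions $X_j^n(L_n\,\cdot)$ and $(X_k^nX_3^n)(L_n\,\cdot)$ have weak-$*$ limits $\bar x_j$ and $\bar w_k$. The growth rates converge weakly to $1$. Hence, almost everywhere,
\[
\begin{aligned}
\dot Y_1&=-1+\bar x_1+2\bar w_2, &\qquad \dot Y_3&=-1+\bar x_3+c\bar x_4,\\
\dot Y_2&=-1+\bar x_2+3\bar w_1, & \dot Y_4&=-1+\bar x_4+b_1\bar x_1+b_2\bar x_2 .
\end{aligned}
\]
Where $Y_j>0$, $X_j^n$ tends to $0$ locally uniformly, and so do the products containing it. Almost everywhere on $\{Y_j=0\}$ we have $\dot Y_j=0$.

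Consider almost any time with $Y\neq0$. If $S\ne123$, then $\bar x_k=1$ for $k\in S$. If $4\in S$, the computation in the proof of Proposition \ref{prop:rates} gives $S\in\{4,14,24\}$.

If $3\in S$, then $4\notin S$ and $\bar x_3=1$. On compact intervals of positive times, $X_3^n(L_n\,\cdot)\le1+o(1)$ by \eqref{eq:g}. So $X_3^n(L_n\,\cdot)\to1$ in $L^1_{\rm loc}$ on this set of times, and $\bar w_k=\bar x_k$ there.

Substituting these values gives $\dot Y=-\lambda(S)$ whenever $S\neq123$. If $S=123$, then $\bar x_1+2\bar x_2=1=\bar x_2+3\bar x_1$, so $\bar x_2=2/5$.
\end{proof}

\begin{lemma}\label{lem:geom}
Fluid paths have the following properties, up to their first visit to $0$.
\begin{itemize}
\item[(a)] They reach $\Gamma$ within time $C_1\dist(Y(0),\Gamma)$, for a constant $C_1$, and remain in $\Gamma$.
\item[(b)] A path which spends positive time on the axis $(0,\infty)e_4$ stays on it during some interval.
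\item[(c)] A regular path in $\Gamma\setminus\{0\}$ crosses the faces in the order $\Gamma_{12},\Gamma_{k3},\Gamma_{k4},\Gamma_{12},\dots$, with velocity $-\lambda(S)$ on $\Gamma_S$. The route $k$ is chosen at each visit to the axis $(0,\infty)e_4$. From $\xi e_3$, route $k$ leads to $m_k\xi e_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that a nonnegative Lipschitz function \emph{drains} if its derivative is at most a negative constant almost everywhere on the set where it is positive. Such a function decreases to $0$ and stays there. The table shows that:
\begin{enumerate}
\item $\min(Y_1,Y_2)$ drains, at speed $1$;
\item while $Y_3>0$, both $Y_1$ and $Y_2$ drain;
\item while $Y_4>0$, $Y_3$ drains;
\item while $Y_{k'}>0$, both $Y_k$ and $Y_4$ drain.
\end{enumerate}
By 1, $\min(Y_1,Y_2)=0$ after a time at most $\dist(Y(0),\Gamma)$. From then on, $Y\in\Gamma$ exactly when the second smallest coordinate vanishes. Off $\Gamma$ we have $S=\{k\}$ for some $k$, and the other three coordinates decrease at speed at least $1-b_k$. So the second smallest coordinate drains, which proves (a).

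Suppose $Y\in\Gamma_{12}$ and $Y_3>0$. By 2, $S=12$ almost everywhere until $Y_3$ vanishes, and $Y$ is then on the axis $(0,\infty)e_4$. By 1 and 3, $Y_3=\min(Y_1,Y_2)=0$ for as long as $Y_4>0$. Once some $Y_{k'}$ is positive, $S=k3$ and $Y_{k'}$ increases until $Y_4$ vanishes. This proves (b), and shows that a regular path leaves the axis at once along one face $\Gamma_{k3}$. Next, by 4, $S=k4$ almost everywhere until $Y_{k'}$ vanishes, and $Y$ is then on the axis $(0,\infty)e_3$.

Put $h=b_1+b_2-1$. Route $1$ visits
\[
e_3,\qquad he_4,\qquad \frac{2h}{1-b_1}\,e_2,\qquad \frac{2h\,(c(1-b_1)-1)}{1-b_1}\,e_3=m_1e_3 .
\]
Route $2$ is the same with $b_2$, $e_1$ and the factor $1$ in place of $b_1$, $e_2$ and the factor $2$.
\end{proof}

We now let $I^n$ be the Markov chain of rate $\alpha$. If $Y^n(0)$ is bounded, the laws of the Lipschitz paths $Y^n$ are tight.

\begin{lemma}\label{lem:random}
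Any limit in law $Y$ of $(Y^n)$ is almost surely a regular fluid path. Suppose it reaches the axis $(0,\infty)e_3$ before $0$. Then the routes it takes afterwards are independent of each other and of the past, and each equals $1$ with probability $p$.
\end{lemma}

\begin{proof}
By the law of large numbers and Skorokhod's representation, we may assume that the hypotheses of Lemma \ref{lem:fluid} hold almost surely. So $Y$ is a fluid path.

\emph{Regularity.} By Lemma \ref{lem:geom}(b), it is enough to fix rationals $a<a'<b'<b$ and show that the event $\{S(t)=123\text{ on }[a,b]\}$ is null. On this event, for large $n$, $X_4^n\le\eta/(4c)$ on $[aL_n,bL_n]$. Also $y_3(X^n(aL_n))=o(L_n)$, so $|X_3^n-1|\le\eta$ on $[a'L_n,bL_n]$.

Put $\delta=e^{-\Lambda}/5$. By Lemma \ref{lem:fluid}, the number of integers $m\in[a'L_n,b'L_n]$ with $X_2^n(m)\ge\delta$ tends to infinity. Select such integers successively, at least $T_\delta$ apart. They are stopping times. At each of them, $I^n=0$ on $[m+1,m+T_\delta]$ with conditional probability at least some $q>0$. The first $N$ trials therefore all fail with probability at most $(1-q)^N$.

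After one success, Lemma \ref{lem:trap}(c) and (a) give $y_1(X^n(bL_n))\ge\rho(b-b')L_n-O(1)$. This is incompatible with $Y_1(b)=0$. So the event is null.

\emph{Law of one route.} Suppose first that the initial states are deterministic, and that $Y^n(0)\to(0,0,w_3,w_4)$ with $w_3,w_4>0$. Fix $\delta>0$, and take $H'$ and $t_1$ as in \eqref{eq:t1}. For large $T$, let $\theta_n$ be the first time at which $X_3^n=\zeta(-T)$. Then $\theta_n/L_n\to w_3$. Moreover $X_4^n$ is exponentially small up to time $\theta_n$, and for a further time of order $L_n$.

Before $\theta_n$, each $X_k^n$ grows at a rate bounded below whenever it is smaller than $\rho/2$. Hence $(X_1^n,X_2^n)$ enters $Q$ in time $o(L_n)$, and is in $Q$ at time $\theta_n$.

Shift time so that $\theta_n$ becomes $-T$. As $n\to\infty$, on $[-T,t_1]$, $X_3^n$ is uniformly close to $\zeta$, and $(X_1^n,X_2^n)$ is uniformly close to a solution of \eqref{eq:planar} started in $Q$. The environment can be coupled with a stationary one so that they agree after time $-T/2$, with probability tending to $1$ as $T\to\infty$. By $(*)$ and \eqref{eq:t1}, for large $T$ and then large $n$, we have $V_k\le-H-H'$ at time $t_1$ with probability at least $p_k-2\delta$.

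By Lemma \ref{lem:trap}, except on a further event of probability $\delta$, $X_{k'}^n$ then decays exponentially for a time of order $L_n$. This means that $Y$ takes route $k$. So route $k$ has probability at least $p_k-3\delta$. Since $\delta$ is arbitrary and $p_1+p_2=1$, it has probability $p_k$.

\emph{Independence.} The last conclusion holds along every sequence of initial states of the above form. Apply it with the Markov property at time $L_nt$. On the event that $Y(t)\in\Gamma_{12}$ and $Y_3(t),Y_4(t)>0$, the next route equals $1$ with conditional probability $p$ given $(Y(s))_{s\le t}$. Each turn from the axis $(0,\infty)e_3$ begins with an open interval of such times, and this interval contains a rational. The claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:end}

Choose $\delta_0$ with $C_1\delta_0\le1/(2\Lambda)$. Let $Y$ be any limit as in Lemma \ref{lem:random}, with $|Y(0)|=1$. If the initial points lie in $\cC$, then $Y$ reaches $\Gamma$ by time $1/(2\Lambda)$, with norm at least $1/2$ until then.

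Lemma \ref{lem:geom} provides a constant $C_2$, common to all these limits, with the following properties. Within time $C_2$, the path reaches $0$ or a point $\xi_0e_3$ with $\xi_0>0$, and $|Y|\le C_2$ until then. If the initial points lie in $\cC$, the second case occurs and $|Y|\ge1/C_2$ until then. The later visits to the axis are at points $\xi_je_3$. The turn starting at $\xi_je_3$ lasts at most $C_2\xi_j$, and during it
\[
\xi_j/C_2\le|Y|\le C_2\xi_j .
\]
By Lemma \ref{lem:random}, the ratios $\xi_{j+1}/\xi_j$ are independent and equal $m_k$ with probability $p_k$. By \eqref{eq:kappa}, $\xi_j^\kappa$ is a martingale.

Let $\kappa>0$. Then $\xi_j\to0$ exponentially fast. The maximal inequality shows that $|Y|$ reaches $K/2$ before $1/(2K)$ with probability $O(K^{-\kappa})$. If the initial points lie in $\cC$, stop $\xi_j$ when it leaves $(2C_2/K,\,2C_2K)$. Optional stopping shows that it leaves upwards with probability at least
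\[
\frac{C_2^{-\kappa}-(2C_2/K)^\kappa}{(2C_2K\max_km_k)^\kappa},
\]
which is of order $K^{-\kappa}$ for large $K$. On that event, $|Y|$ reaches $2K$ before $2/K$.

Let $\kappa<0$, with initial points in $\cC$. Then $\xi_j\to\infty$, and the maximal inequality shows that $|Y|$ ever falls to $2/K$ with probability $O(K^\kappa)$.

In both cases, the exit time of $|Y|$ from $(1/(2K),2K)$ is bounded by a finite random variable whose law does not depend on the limit considered. We may thus choose $T=T(K)$ so that truncation at time $T$ changes the above probabilities by an arbitrarily small multiple of $K^{-|\kappa|}$.

These estimates leave a factor $2$ of room around the levels $1/K$ and $K$. They therefore pass to the process, with a larger constant $C$, when $L$ is large and $f$ is close to $g$. Indeed, otherwise a sequence of counterexamples with $L_n\to\infty$ and $f_n\to g$ would have a limit $Y$ violating them. This gives all the stated bounds involving $L'$ alone.

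It remains to bound $\P_z(X_\tau\notin\cC)$ for $x\in\cC$. We claim that there is $\delta'>0$ such that, for large $L$ and $f$ close to $g$,
\[
\sup_{t\le TL}\Big|\int_0^t(I_s-\tfrac12)\,ds\Big|\le\delta'L\quad\Longrightarrow\quad X_\tau\in\cC .
\]
If not, take counterexamples with $\delta'_n\to0$, $L_n\to\infty$ and $f_n\to g$. By Lemma \ref{lem:fluid}, a subsequence converges on $[0,T]$ to a fluid path $Y$. We may assume that $\tau_n/L_n\to t$, and $t\ge1/(2\Lambda)$ by the Lipschitz bound. Since $|Y|\ge1/K$ on $[0,t]$, Lemma \ref{lem:geom}(a) gives $Y(t)\in\Gamma\setminus\{0\}$. Then $X^n_{\tau_n}\in\cC$ for large $n$, a contradiction.

Finally, $\int_0^t(I_s-\frac12)\,ds$ is the sum of a bounded term and a martingale with variance $O(t)$. Doob's inequality gives $\P_z(X_\tau\notin\cC)\le C'/L$. This completes item 3, and also item 2 after increasing $C$ and $L_*$. \qed

\end{document}
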